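# Sphaleron glueballs on D-branes: existence, negative modes and the excited spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work indicates that the $SU(2)$ non-Abelian Born–Infeld (NBI) theory has static glueballs labeled by the number $n$ of nodes of the gauge amplitude. We prove that they exist for every $n$, with both the ordinary and the symmetrized trace, and that they are unique for all sufficiently large $n$. Each has at least $2n$ spherically symmetric negative modes, and exactly $2n$ when $n$ is large. We also find the large-$n$ spectrum, on which the two traces disagree. The masses approach that of the Abelian monopole from below, with deficits of order $e^{-\pi n/\sqrt3}$ and $e^{-2\pi n/\sqrt3}$ respectively. The central field strengths grow as $e^{2\pi n/\sqrt3}$ and $n^{-9/2}e^{\sqrt3\pi n}$. The second law rests on an exact nodeless solution of the symmetrized trace equation in the strong field limit.

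## 1 Introduction

Gauge fields on coincident D-branes obey a Born–Infeld deformation of the Yang–Mills (YM) equations [1]. The deformation introduces a critical field strength, so the scaling argument against static YM lumps [2] no longer applies. Gal'tsov and Kerner [3] found a sequence of such lumps in the $SU(2)$ theory with the ordinary trace. Dyadichev and Gal'tsov [4] summed the symmetrized trace action for spherical fields and found a similar sequence. In [5] both sequences are presented as sphalerons between YM vacua, and [5, 6] use them to build excited monopoles.

The evidence for this picture is mainly numerical. Reference [3] outlines a shooting argument, and [4] remarks that it should extend to the symmetrized trace. The $n$-node solution is expected to have $n$ decay modes [3–5], and the two models are regarded as qualitatively the same. We know of no complete existence proof, uniqueness statement, mode count or large-$n$ law for either model.

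More is known for the related Bartnik–McKinnon solitons of Einstein–YM theory. Their existence was proved by shooting [7, 8], and [8] describes high excitations by matching through a zone of small oscillations. Lavrelashvili and Maison [9] found $2n$ negative modes numerically, and the $n$ of odd parity were counted analytically in [10]. We borrow these strategies, and also the method of deducing uniqueness from the zeros of a Jacobi field [11].

Here we prove existence, count negative modes, and derive the large-$n$ laws in both NBI models. There are three new ingredients: a pointwise inequality between the field components of every glueball, a positivity identity for dilations, and an exact factorization of the symmetrized trace equation. Uniqueness and the exact count of even modes are obtained only for $n\ge n_0$, and we do not compute $n_0$.

## 2 NBI energy for the two traces

We use the magnetic ansatz of [5], with one amplitude $w(r)$, in units $\beta=1/\sqrt2$. The mass is
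$$M=\int_0^\infty r^2\,[F(K,V)-1]\,dr,\qquad K=\frac{w'}r,\quad V=\frac N{r^2},\quad N=1-w^2. \tag{1}$$
With $a=K^2$, $c=V^2$, $U=1+c$ and $q^2=a(1-\mu^2)+c\mu^2$, the densities of [3, 4] are
$$F_{\rm tr}=\sqrt{U+2a},\qquad F_{\rm Str}=\sqrt U+aI,\qquad I=\int_0^1\frac{d\mu}{\sqrt{1+q^2}}. \tag{2}$$
In both models the Abelian monopole $w\equiv0$ has mass $M_\infty=1.2360\ldots$ We write
$$P=F_K=2JK,\qquad G=F-KP,\qquad Z=G-VF_V,\qquad x=K/V .$$
For the ordinary trace, $J=Z=1/F$ and $G=U/F$.

Integration by parts turns the symmetrized trace into an average, an instance of the Weyl calculus for Pauli matrices [12]:
$$F_{\rm Str}=\int_0^1\varphi(q)\,d\mu,\qquad \varphi=\frac{1+2q^2}{\sqrt{1+q^2}},\qquad \varphi''=\frac3{(1+q^2)^{5/2}}>0. \tag{3}$$
This is the value at $B=(K,K,V)$ of the average of $\varphi\big((\sum B_i^2n_i^2)^{1/2}\big)$ over unit vectors $n$. In both models, therefore, $F$ is the restriction of a symmetric function of $B$ with positive definite Hessian. Consequently
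$$F_{KK}>0,\qquad (K-V)(P-2F_V)\ge0\quad(K,V\ge0), \tag{4}$$
and on the diagonal $K=V$ the quantity $P=2F_V$ increases strictly. Also $J>0$, and $F_V$ has the sign of $V$.

We need three more facts about $F_{\rm Str}$. First, put $y=\int_0^1\mu^2(1+q^2)^{-3/2}d\mu$. Since $\int_0^1(1+q^2)^{-3/2}d\mu=1/[(1+a)\sqrt U]$, we have $I=U^{-1/2}+(c-a)y$. Differentiating (2) gives
$$\begin{aligned}Z&=\frac1{(1+a)\sqrt U},& J&=U^{-1/2}-\tfrac a2Z+(c-\tfrac a2)y,\\ F_V&=V(U^{-1/2}-ay),& G&=\sqrt U-a(Z+cy).\end{aligned} \tag{5}$$

Second, with $\psi(q^2)=\varphi'(q)/q$, integration by parts gives
$$2KF_V-VP=KV\!\int_0^1(3\mu^2-1)\psi\,d\mu=(c-a)F_{KV}.$$
This is the Euler–Poisson equation for averages of this type [13]. Since $KF_{KK}+VF_{KV}=-Z_K$, it reads
$$P-2xF_V=(1-x^2)(KF_{KK}+Z_K). \tag{6}$$

Third, let $|x|\le1$, $V\ge1$ and $\ell=\ln(V/\sqrt{1+a})$. Then
$$VJ=\ell+O(1),\qquad VF_{KK}=2\ell+O(1),\qquad F_V=1+O(e^{-\ell}), \tag{7}$$
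and $VF_{KK}$, $F_V$ have positive lower bounds. Indeed, $|x|\le e^{-\ell}$, so the formula $I=(c-a)^{-1/2}\ln[(\sqrt{c-a}+\sqrt U)/\sqrt{1+a}]$ gives $VI=\ell+O(1)$. The remaining terms $aI_a$ and $a^2I_{aa}$ are $O(aZ)=O(1/V)$, and $ay\le x^2I$. The lower bounds follow from (3), which gives $F_V\ge2V/(3\sqrt U)$ and $VF_{KK}\ge\int_0^1\varphi'(\mu)\mu^2(1-\mu^2)d\mu$.

The field equation of either model is $(Jw')'+F_Vw=0$. With a dot for the derivative in $t=\ln r$ and $u=\dot w=Nx$, it becomes
$$\dot P=-P-2wF_V,\qquad \dot V=-2(V+wK). \tag{8}$$
It follows that
$$VF_{KK}\,\dot x=-P-2wF_V-2Z_K(1+wx), \tag{9}$$
$$\dot G=KP-2(G-Z),\qquad (r^3G)^{\displaystyle\cdot}=r^3(F+2Z). \tag{10}$$

A *glueball* is a nonconstant solution on $0<r<\infty$ with $w=1-br^2+O(r^4)$ and $w'=-2br+O(r^3)$ at the origin, and $(w,u)\to(\pm1,0)$ at infinity. The overall sign of $w$ is a gauge choice.

## 3 Existence of glueballs

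**Result 1.** *In both models, for each $n\ge1$, the set of glueballs with exactly $n$ nodes is nonempty and finite. Every glueball satisfies $|K|\le V$, that is, $r|w'|\le1-w^2$.*

**The two ends.** Near the origin, (8) is an analytic autonomous system for $(K,V,r^2)$, with $w=\sqrt{1-r^2V}$. The line $r=0$, $K=-V$ consists of equilibria. On linearizing within $r=0$, $K+V$ has eigenvalue $-3$. The substitution $(K,V)=(-2b,2b)+r^2X$ therefore gives an analytic system for $(X,r^2)$ with a saddle whose eigenvalues are $-2,-5,2$. Its unstable manifold is the unique local solution with parameter $b$, analytic in $r^2$ and $b$.

At infinity the system for $(w,u,r^{-4})$ is analytic and reduces to the YM equation $\ddot w=\dot w-wN$. The points $(\pm1,0,0)$ are saddles with eigenvalues $2,-1,-4$. The strong stable orbits are the vacua, so a glueball has $N\sim{\rm const}/r$, $|x|\to1/2$ and finite mass.

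At a zero of $w'$, the function $|w|$ has a strict maximum if $0<|w|<1$ and a strict minimum if $|w|>1$. Hence a glueball has $b>0$ and $|w|<1$, and the zeros of $w$ and $w'$ alternate.

We follow each solution with $b>0$ as long as it exists with $|w|<1$, and let $k(b)$ be the number of zeros of $w'$. An $n$-node glueball has $k=n-1$. We say that a solution *escapes* if $D=|K|-V$ becomes positive.

**(a) An escaped solution never returns to $D\le0$.** By the symmetry $w\to-w$ we may take $K>0$. With $\Sigma=F_{KK}+F_{KV}$, equation (8) gives
$$F_{KK}\dot D=-(P-2F_V)-2\Sigma D+2(1+w)(K\Sigma-F_V). \tag{11}$$
On the diagonal, $K\Sigma=-Z_K>0$. There $K\Sigma-F_V$ equals $V(1-3c)/F^3$ for the ordinary trace and $V(1-2c)(3+c)/(3U^{5/2})$ for the symmetrized one. In each case it is positive below a threshold $V_*$ and negative above it.

Suppose $D>0$ on $(t_1,t_2)$ and $D$ vanishes at both ends, where $t_1=-\infty$ is allowed. By (4) and (8), $P$ decreases on this interval, so $V(t_1)>V(t_2)$. At $t_2$ we have $\dot D\le0$, hence $V(t_2)\ge V_*$. Then (11) makes $\dot D$ negative just after $t_1$, a contradiction.

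Since $|x|\to1/2$ at infinity, a glueball cannot escape. If $2b<V_*$ and $D\le0$ near $t=-\infty$, then (11) gives $\dot D>0$ there, contradicting $D(-\infty)=0$. Solutions with $2b<V_*$ therefore escape at once and have $k=0$.

**(b) A solution that does not escape is a glueball.** It is global, because $(\operatorname{artanh}w)^{\displaystyle\cdot}=x$ and $|K|\le V\le r^{-2}$. For $r\ge1$, (9) gives $\dot u=[1+O(r^{-4})]u-[1+O(r^{-4})]wN$. Therefore
$$\mathcal E=\tfrac12u^2+\tfrac14(1-N^2)>0,\qquad \dot{\mathcal E}=u^2+O(r^{-4})\,\mathcal E. \tag{12}$$
As $\mathcal E$ is bounded, $\int^\infty u^2dt$ converges and $\mathcal E$ has a positive limit. Thus $u\to0$, and $w$ tends to a nonzero root of $wN$.

**(c) Near a vacuum at most one more extremum is possible.** Let $\delta_0$ be a small fixed number. Suppose that at some time $|x|\le1$, $wx>0$ and $N,r^{-2}\le\delta_0$. We claim that either $x$ has no further zero, or it has exactly one and the solution escapes.

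Otherwise there is a zero $\tau_1$ followed by a time $\tau_2$ which is either another zero or the end $t=\infty$ of a glueball. In both cases $\mathcal E(\tau_2)\le1/4$, and by (a) we have $|x|\le1$ up to $\tau_2$. By (12), $\mathcal E\ge1/4-O(\delta_0^2)$ throughout, so $|u|\ge1/2$ wherever $|w|\le1/2$. Between $\tau_1$ and $\tau_2$ the solution runs from near $\pm1$ through zero, and hence $\int u^2dt\ge1/4$. This gives $\mathcal E(\tau_2)\ge1/2-O(\delta_0^2)$, a contradiction.

**Counting.** Escape is an open condition, and by (a) $k$ is constant near an escaping $b$. By (c), near a glueball $k$ either keeps its value or exceeds it by one. Section 5 shows, without assuming that glueballs exist, that $k(b)\to\infty$ as $b\to\infty$.

The set $\{k\ge n\}$ is thus nonempty, open and bounded away from zero. At its infimum, $k$ is not locally constant and $k\le n-1$. That solution is therefore a glueball with $k=n-1$, so it has $n$ nodes.

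Finally, the glueball parameters form a closed subset of $(0,\infty)$. By (c), near each of its points this set is given by the analytic condition of lying on the local stable manifold at infinity. Its accumulation points form an open and closed set that omits small $b$, so there are none. Finiteness for each $n$ follows from $k(b)\to\infty$.

## 4 Negative modes

A general spherical magnetic field has a complex amplitude $w+i\eta$ and a radial potential. Its energy is (1), with $K^2$ formed from the covariant derivative and $N=1-w^2-\eta^2$. The second variation splits into an even part, involving $\xi=\delta w$, and an odd part. By the number of negative modes we mean its Morse index on compactly supported perturbations.

**Result 2.** *In both models an $n$-node glueball has exactly $n$ odd and at least $n$ even negative modes.*

**Odd parity.** Gauge away the radial potential. Then $\eta$ is a constant multiple of $w$ near each end, and the quadratic form is $2\int(J\eta'^2-F_V\eta^2)dr$. If $\eta$ vanishes at the nodes $r_1,\dots,r_n$, the form equals $2\int Jw^2[(\eta/w)']^2dr\ge0$. The index is therefore at most $n$.

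Let $w_i$ equal $w$ for $r<r_i$ and zero beyond. The form vanishes on the span of the $w_i$, while the pairing of $w_i$ with $\eta$ is $2Jw'\eta|_{r_i}$. Choose bumps $\eta_j$ whose pairing with $w_i$ is $\delta_{ij}$. On the functions $w_i-s\eta_i$ the form has matrix $-2s\delta_{ij}+O(s^2)$, so the index is $n$.

**Even parity.** The form is
$$Q[\xi]=\int\Big[F_{KK}\xi'^2-\frac{4w}rF_{KV}\xi\xi'+\Big(\frac{4w^2}{r^2}F_{VV}-2F_V\Big)\xi^2\Big]dr .$$
We evaluate it on the dilation mode $\xi=u$ over an interval $[t_1,t_2]$. For the function $w(e^sr)$, the integral $\int r^2F\,dr$ over this interval equals
$$\int_{t_1+s}^{t_2+s}e^{3(t-s)}F(e^{2s}K,e^{2s}V)\,dt .$$
Let $\Lambda=K\partial_K+V\partial_V$, so that $\Lambda F=F-Z$. Two derivatives at $s=0$ give
$$Q[u]+[rP\dot u]=\int r^3(F+8Z-4\Lambda Z)\,dt+[r^3(F-4Z+\dot F)],$$
where the brackets on $rP\dot u$ and on the last term denote differences of end values. Using (10) and $r^3\dot F-rP\dot u=-2r^3(F-Z+wKF_V)$, we obtain
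$$Q[u]=\Big[r^3\Big(\frac2G-2Z-KP-2wKF_V\Big)\Big]-2\int\frac{r^3\Phi}{G^2}\,dt, \tag{13}$$
$$\Phi=5G-KP-2Z-G^2(3Z-2\Lambda Z).$$
The boundary term vanishes where $K=0$, since $GZ=1$ there. It also vanishes at the origin and at infinity.

We claim that $\Phi>0$ for $0<|K|\le V$. For the ordinary trace, with $\theta=U/F^2<1$,
$$F\Phi=(1-\theta)\,[4c-2a+2(1-\theta)]>0 .$$

For the symmetrized trace put $\alpha=a/(1+a)$ and $\delta=1-G/\sqrt U$. When $a\le c$, Chebyshev's integral inequality gives $y\le Z/3$, and $U^{-1}\le1-\alpha$. From (5),
$$0\le\delta\le\tfrac\alpha3(1+2U^{-1})\le\alpha(1-\tfrac23\alpha),\qquad \frac{KP}{\sqrt U}=2\delta+\frac{a\alpha}U-\frac{a^2y}{\sqrt U}\le2\delta+\alpha^2 .$$
Also $\Lambda Z=-(2\alpha+1-U^{-1})Z$. Hence
$$\begin{aligned}\frac\Phi{\sqrt U}&=5(1-\delta)-\frac{KP}{\sqrt U}-(1-\alpha)\Big[(1-\delta)^2(5+4\alpha)+\frac{2\delta(2-\delta)}U\Big]\\&\ge\alpha+3\alpha^2-7\delta+(1-\alpha)(3+4\alpha)\,\delta(2-\delta).\end{aligned}$$
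The last expression is concave in $\delta$ and positive at $\delta=0$. At $\delta=\alpha(1-\frac23\alpha)$ it equals
$$\tfrac19\alpha^2\big[(24-57\alpha+36\alpha^2)+\alpha^2(48-52\alpha+16\alpha^2)\big].$$
Both quadratics have negative discriminant, so the claim follows.

The zeros of $u$ divide the half-line into $n$ intervals. By Result 1 and (13), the restriction of $u$ to each has $Q<0$. These restrictions have disjoint supports. Since $u=O(r^2)$ at the origin and $u=O(1/r)$ at infinity, they can be cut off at the ends with arbitrarily small error. This proves Result 2.

The Jacobi field $\xi_0=2b\,\partial_bw\simeq-2br^2$ is the principal solution at the origin. By Sturm theory [14], the even index is the number of its zeros. Thus $\xi_0$ has at least $n$ zeros.

## 5 Highly excited glueballs

We write $f\asymp g$ if $f/g$ lies between two positive constants independent of $n$ and $b$. Let $R_n$ be the radius of the outermost node.

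**Result 3.** *In each model there is an $n_0$ such that for $n\ge n_0$ the $n$-node glueball is unique, has exactly $n$ even negative modes, and has no even zero mode. Its parameters are of the following orders, in the sense of $\asymp$.*

| | $b_n$ | $R_n$ | $M_\infty-M_n$ |
|---|---|---|---|
| ordinary trace | $e^{2\pi n/\sqrt3}$ | $e^{\pi n/\sqrt3}$ | $e^{-\pi n/\sqrt3}$ |
| symmetrized trace | $n^{-9/2}e^{\sqrt3\pi n}$ | $e^{2\pi n/\sqrt3}$ | $e^{-2\pi n/\sqrt3}$ |

We first follow an arbitrary solution with large $b$.

**Small oscillations.** As $t\to\infty$, the linearization at $w=0$ approaches $\ddot w=\dot w-w$ exponentially fast. For the ordinary trace the full equation is
$$\ddot w=\Big[1-\frac{2c}U(x^2+2wx+1)\Big]\dot w-wN ,$$
and its linearization is $\ddot w=\tanh(2t)\dot w-w$. The asymptotic exponents are $(\pm1\pm i\sqrt3)/2$. Hence there is a fundamental matrix $\mathsf M(t)$ such that $e^{-|t|/2}\mathsf M$ and its inverse are bounded. This holds for all $t$ with the ordinary trace, and on any half-line $t\ge t_0$ with the symmetrized trace.

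Let $Y=(w,u)$, and consider an interval in that range on which $|Y|\le\varepsilon$, with $\varepsilon$ small. Both $Y$ and any Jacobi field $\Xi=(\xi,\dot\xi)$ solve linear systems that differ from the linearized one by $O(|Y|^2)$. So $|Y|$ grows at least like $e^{|t|/4}$ away from $t=0$, and $\int|Y|^2dt=O(\varepsilon^2)$. Therefore
$$\mathsf M^{-1}Y\ \text{ and }\ \mathsf M^{-1}\Xi\ \text{ are constant up to a relative error }O(\varepsilon^2). \tag{14}$$
The number of nodes on the interval is $\sqrt3/(2\pi)$ times its length, up to $O(1)$. If $A=|Y(0)|$ is small, $|Y|$ reaches $\varepsilon$ at a time $T=2\ln(1/A)+O(1)$.

**The core.** Rescaling $r$ by $\sqrt b$ sets $b=1$ and replaces $F$ by $\nu F(K/\nu,V/\nu)$, with $\nu=1/b$. This function is analytic in $\nu^2$ at $\nu=0$ for $V>0$, provided $K\ne0$ in the symmetrized case. Its second derivative in $K$ stays positive. Thus, for bounded $\sqrt b\,r$, the solution is within $O(b^{-2})$ of the $\nu=0$ solution, as long as the latter stays in that region. Moreover $\xi_0=\dot w+O(b^{-2}\cdot br^2)$, together with its $t$-derivative.

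**Ordinary trace.** At $\nu=0$ we have $\dot x=-(1+2x^2)(x+w)$. The function $N/\sqrt{1+2x^2}$ has logarithmic derivative $2x^2$, so the orbit spirals into $Y=0$. Choose a node $t_1=-\frac12\ln b+O(1)$ at which $|Y|$ is a small fixed fraction of $\varepsilon$. Then (14) gives
$$A\asymp b^{-1/4},\qquad \#\{\text{nodes before }T\}=\frac{\sqrt3}{2\pi}\ln b+O(1). \tag{15}$$

**Symmetrized trace.** Put $v=x+w$. Substituting (6) into (9) gives the exact system
$$\dot w=Nx,\qquad \dot v=-\lambda v+\kappa x, \tag{16}$$
$$\lambda=\frac{2(F_V+xZ_K)}{VF_{KK}}-x(x-w),\qquad \kappa=\frac{6(1-x^2)Z}{(1+a)F_{KK}} .$$
At $\nu=0$ both $Z$ and $\kappa$ vanish, so $v\equiv0$ solves the second equation. The limiting core is therefore explicit and has no nodes:
$$w=\frac1{\sqrt{1+2br^2}}. \tag{17}$$
The amplitude $A$ is produced by the small source $\kappa x$. It acts mainly near $r=\rho=(2b)^{-1/6}$, where $|K|$ falls to order one. Put $L=\ln(1/\rho)$.

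Consider first $\rho^3\le r\le\rho$. Initially $w=2^{-1/2}+O(\rho^{12})$ and $v=O(\rho^{12})$. As long as $|v|\le wr/(4\rho)$, the identity $(\ln(w/\sqrt N))^{\displaystyle\cdot}=-1+v/w$ gives $w\asymp-x\asymp\rho^3/r$ and $|K|\asymp(\rho/r)^3$. By (7),
$$\kappa\asymp\frac{(r/\rho)^{12}}{1+\ln(r/\rho^3)}\le\frac CL\Big(\frac r\rho\Big)^{11},\qquad -\lambda\le Cw^2 .$$
Since $\int w^2dt=O(1)$, integration of (16) gives $|v|\le C[\rho^{12}+\rho^2(r/\rho)^{10}/L]$. For large $b$ this improves the assumed bound, which therefore holds up to $r=\rho$. The source $\kappa x$ is negative, and it is of order $\rho^2/L$ on $\rho/2\le r\le\rho$, where $\lambda$ is bounded. Hence
$$x\asymp-\rho^2,\qquad v\asymp-\rho^2/L\qquad\text{at }r=\rho .$$

Next consider $\rho\le r\le r_0=e^{t_0}$, with $r_0$ small and fixed. The constants in this step do not depend on $r_0$. We have $\dot x=-(N-\kappa)x-\lambda v$. While $\ell$ is large and $w$ is small, $\lambda>0$ and $N>2\kappa$, so $|x|+|v|$ cannot increase. Thus $x,w=O(\rho^2)$ and $K=O(1)$ throughout, and (7) gives
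$$\ell=2|t|+O(1),\qquad \lambda=\frac1{2|t|}+O(t^{-2}),\qquad 0\le\kappa\le\frac C{|t|}.$$
The ratio $z=x/v$ starts at a value $\asymp L$ and obeys
$$\dot z=-(N-\kappa-\lambda)z-\lambda-\kappa z^2 .$$
For $z\ge0$ we have $\dot z<-z/2$, while at $z=-3/|t|$ we have $\dot z>0$. Therefore
$$-3/|t|\le z\le CL\sqrt{\rho/r}. \tag{18}$$
It follows that $\int\kappa|z|\,dt=O(1)$. Integrating $(\ln|v|)^{\displaystyle\cdot}=-\lambda+\kappa z$ now yields
$$v\asymp-\rho^2L^{-3/2}|t|^{1/2}. \tag{19}$$
The function $w=v(1-z)$ has exactly one node before $t_0$. Applying (14) from $t_0$ on,
$$A\asymp b^{-1/3}(\ln b)^{-3/2},\qquad \#\{\text{nodes before }T\}=\frac{\sqrt3}{\pi}\ln\frac1A+O(1). \tag{20}$$

Equations (15) and (20) show that $k(b)\to\infty$, which completes the proof of Result 1.

**Radii.** Now take glueballs with $n\to\infty$. Since $k$ is locally bounded and vanishes for small $b$, this forces $b\to\infty$. Any subsequence of the functions $w(T+\cdot)$ has a further subsequence converging to a nonzero YM solution $W$ with $|W|<1$ and $|\dot W|\le1-W^2$.

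By the argument in (b), $W\to\pm1$. By (c), the glueballs have no nodes or extrema once $W$ is close to its limit. So only $O(1)$ nodes follow $T$, and $R_n\asymp e^T\asymp A^{-2}$. Together with (15) and (20), this gives the columns for $b_n$ and $R_n$.

**Zeros of the Jacobi field.** Let $t_*$ be the last time before $T$ at which $u=-w$, and let $j$ be the number of nodes before $t_*$. Then $u$ has $n-1-j$ zeros after $t_*$. We show that $\xi_0$ has at most $j$ zeros up to $t_*$.

For the ordinary trace, suppose $t_1$ is the $i$-th node. Since $\xi_0$ is close to $\dot w$ in the core, it has $i-1$ zeros before $t_1$. At $t_1$, the vector $Y$ is parallel to $(0,1)$ and $\Xi_0$ is nearly parallel to $(1,-1)$. By (14) they stay independent up to $T$. Thus $\xi_0$ has exactly one zero between consecutive nodes, and the bound follows.

For the symmetrized trace, the ratio $h=-\delta P/(2\xi)$ of any Jacobi field satisfies
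$$\dot h=F_V-\frac{2w^2}{r^2}\Big(F_{VV}-\frac{F_{KV}^2}{F_{KK}}\Big)-\Big(1+\frac{4wF_{KV}}{F_{KK}}\Big)h+\frac{2r^2}{F_{KK}}h^2 .$$
Here $0\le F_{VV}-F_{KV}^2/F_{KK}\le F_V/V$, because $\psi$ decreases, and $F_{KV}/F_{KK}=-x-Z_K/(VF_{KK})=O(1)$. Take $r_a$ to be a large fixed multiple of $\rho^3$. On $[r_a,r_0]$, $w$ is small and $\ell$ is large, so by (7) the interval $\frac12\le h\le2$ is forward invariant. The Jacobi field $\tilde\xi$ with $h(r_a)=1$ therefore has no zero there.

The corresponding ratio for $w$ itself is $h_w=-P/(2w)=-VJz/(1-z)$. It obeys $\dot h_w=F_V-h_w+r^2h_w^2/J$. By (18), its limit points as $b\to\infty$ are bounded uniformly on $t\le t_0$. Thus subsequential limits of $h$ and $h_w$ are bounded solutions of one Riccati equation on $(-\infty,t_0]$. The difference $d$ of two such solutions obeys $\dot d=(-1+o(1))d$ as $t\to-\infty$, so it vanishes.

Hence $\tilde\Xi$ and $Y$ become parallel at $t_0$ as $b\to\infty$. By (14), $\tilde\xi$ then has $j-1$ zeros on $[t_0,t_*]$, as $w$ does. The field $\xi_0$ has no zero for $r\le r_a$, because (17) is strictly decreasing. Sturm separation gives the bound $j$.

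**Uniqueness.** Let $\xi_\infty$ be the Jacobi field that decays at infinity. Where $w$ is close to $\pm1$, the Jacobi equation is uniformly close to $\ddot\xi=\dot\xi+2\xi$. There its decaying solution has no zeros and depends continuously on the coefficients. Hence $\xi_\infty$, suitably normalized, converges to $\dot W$, and it has $n-1-j$ zeros after $t_*$.

If $\xi_0$ were proportional to $\xi_\infty$, it would have at most $n-1$ zeros, contrary to Section 4. So there is no zero mode. By Sturm separation $\xi_0$ has at most $j+(n-j)=n$ zeros, and therefore exactly $n$. This is the even index.

Since $\xi_0$ is negative near the origin, it ends with the sign opposite to $w(\infty)=(-1)^n$. As $b$ increases, the solutions thus cross the stable manifold at infinity transversally and in a definite direction. For slightly smaller $b$ they leave through $|w|=1$ near the saddle, with $k=n-1$. For slightly larger $b$ they turn back, and $k=n$ by (c).

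So for large $b$ the function $k$ is nondecreasing and rises by one at every glueball. No large node number can occur twice.

**Masses.** Let bars denote values on $w\equiv0$, and define
$$m(r)=\int_0^r r^2(\bar F-F)\,dr+\tfrac12rPw,\qquad m(\infty)=M_\infty-M .$$
By (8) and (10),
$$m'=r^2(\bar F-F+\tfrac12KP)-w^2F_V,\qquad m=r^3(\bar G-G)+\tfrac12rPw-2\int_0^r r^2(\bar Z-Z)\,dr .$$

For large $r$, $m'=w^4/(2r^2)+O(r^{-6})$. After the last node $|w|$ reaches $1/2$ within a bounded interval of $t$. The region $t\ge T$ therefore contributes $\asymp1/R_n\asymp A^2$, with a lower constant independent of $\varepsilon$ and $r_0$.

In the zone of small oscillations the quadratic terms of $m'$ cancel, leaving $m'=O(|Y|^4/(1+r^2))$. By (14) this zone contributes $O(\varepsilon^2A^2)$.

It remains to bound the inner contribution. For the ordinary trace, evaluate $m$ at the node $t_1$, where $r\asymp A^2$. There $0\le r^3(\bar G-G)=O(A^2)$, and the integral is $O(A^6)$.

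For the symmetrized trace, evaluate $m$ at $r_0$. By (5), (7), (18) and (19), the first two terms are $O(r_0|t_0|A^2)$. In the integral, the region $r\le\rho$ gives $O(\rho^5)=o(A^2)$. On $[\rho,r_0]$ the integrand is $O(w^2+u^2)$, which gives $O(r_0|t_0|A^2)+o(A^2)$.

Choosing first $r_0$ and then $\varepsilon$ small, we obtain $M_\infty-M_n\asymp A^2\asymp1/R_n$. This completes the proof of Result 3.

## 6 Discussion

The two glueball sequences found numerically in [3–5] exist in full, and apart from finitely many solutions they are determined by their node numbers. The $n$ odd modes anticipated in [3] are confirmed, and they are accompanied by at least $n$ even ones.

In particular, the lowest glueball has at least two negative modes, rather than the single one expected in [5]. It is therefore not a mountain pass between neighboring vacua. This agrees with the bound $F-1\le K^2+V^2/2$: dilating a path of bounded YM energy makes its maximal NBI energy arbitrarily small, so the lowest barrier has height zero.

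The two traces differ qualitatively at high excitation. With the ordinary trace, half of the nodes lie in the strong field region. With the symmetrized trace, the logarithm in (7) suppresses oscillation, and only boundedly many nodes lie within any fixed radius.

The ordinary trace values tabulated in [5] give $b_ne^{-2\pi n/\sqrt3}=0.339,\ 0.627,\ 0.351,\ 0.636,\ 0.352,\ 0.636$, in agreement with Result 3. For the symmetrized trace the tabulated ratios $b_{n+1}/b_n$ are $41,\ 33,\ 42,\ 69,\ 92$. They rise well above the mean growth factor $e^{2\pi/\sqrt3}\approx37.6$ of the ordinary trace, but $n\le6$ is too small to test the asymptotic factor $e^{\sqrt3\pi}\approx231$.

Uniqueness for $n<n_0$ remains open. It would follow from the absence of even zero modes together with an upper bound of $n$ on the even index. We have not treated nonspherical perturbations or the excited monopoles of [5, 6].
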